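\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\theoremstyle{definition}
\newtheorem{remarks}[lemma]{REMARKS}

\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\hyp}{{}^\ast\mathcal H}

\title{A direct approach to reduced functions\\ and Jensen measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\vp$ be a locally lower bounded function on a $\mathcal P$-harmonic space
satisfying the axiom of polarity, and suppose that $\vp$ is Borel measurable up to
a polar set. W.\,Hansen and I.\,Netuka proved that the upper envelope of the
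integrals of $\vp$ against Jensen measures is the reduced function $R_\vp$, and that
$R_\vp=\vp\vee\hat R_\vp$. We give a short proof, based on improving an arbitrary
majorant by a convex combination with one of its reductions. It needs no
Hahn--Banach theorem, no weak limits of measures and no approximation by upper
semicontinuous functions. Nor does it need the existence of strictly positive
harmonic functions on relatively compact open sets.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a Greenian open set in $\mathbb R^d$, $d\ge 2$, and let $\vp$ be a
Borel function on $\Omega$ which is locally bounded above. For $x\in\Omega$, let
$v_\vp(x)$ be the infimum of $\int\vp\,d\mu$ over the Jensen measures $\mu$ for $x$.
B.J.\,Cole and T.J.\,Ransford \cite{CR1} identified $v_\vp$ with the upper envelope
of the subharmonic minorants of $\vp$, and asked whether it is Borel measurable.
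W.\,Hansen and I.\,Netuka showed that it is. With signs reversed, and in the setting
of harmonic spaces, their main result \cite[Theorem 3.5]{HN1} reads
\begin{equation}\label{goal}
   J_\vp=J'_\vp=R_\vp=\vp\vee\hat R_\vp
\end{equation}
(the notation is explained in Section 3). The aim of this note is a simpler proof
of~(\ref{goal}) in its full generality.

The proof in \cite{HN1} first uses capacitability and the axiom of polarity to
approximate $R_\vp$ by reduced functions of upper semicontinuous functions. For these,
Jensen measures are produced by the Hahn--Banach theorem, weak compactness and an
exhaustion. A second exhaustion then treats functions of variable sign. The later
approach in~\cite{HN2} keeps the Hahn--Banach and compactness arguments, and also
uses the description of extreme representing measures and Choquet's integral
representation. It leads to the least nearly hyperharmonic majorant of $\vp$, whose
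equality with $R_\vp$ is quoted from earlier work. For Borel functions $\vp\ge0$,
this equality, which goes back to J.-F.\,Mertens~\cite{Me}, is proved in \cite{HN3}
without the axiom of polarity, by studying the successive visits of a Hunt process
to a semipolar set.

Our proof rests on one observation. If $s$ is a hyperharmonic majorant of a Borel
function $f\ge0$ and $0<\lambda<1$, then
\begin{equation}\label{idea}
   R_f\le\lambda s+(1-\lambda)R_s^{\{f>\lambda s\}}.
\end{equation}
The last term is a reduction on a Borel set, and Choquet's capacitability theorem
gives a bound for it which does not depend on $s$. Taking the infimum over $s$
expresses $R_f$ by reduced measures of compact sets (Section 2). On an open subspace
these are restrictions of harmonic measures, so the Jensen measures we need are
explicit, and a single increasing limit yields (\ref{goal}) (Section 3).

The convex combination in (\ref{idea}) is a known device in optimal stopping, usually
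attributed to M.A.\,Maingueneau \cite{Ma} (see also \cite{KQ}), where it is applied
to the value process. A related statement on envelopes is
\cite[Proposition 3.3]{HN2}. Our point is to apply it to an \emph{arbitrary majorant}
$s$, so that nothing about $R_f$, not even its measurability, has to be known in
advance. The fact that harmonic measures suffice to compute $J_\vp$ is due to
\cite[Theorem 1.3]{CR2} in the classical case; for harmonic spaces see
\cite[Section 4]{HN2}. The removal of a polar set at the end of our proof is the
standard argument, used also in \cite{AH} and \cite{HN1}. No result of these papers
is needed below. We use only textbook facts from \cite{BH,CC}, which are stated
explicitly.

For the classical case, read $X=\Omega$ throughout and take for $\W$ the cone of
positive hyperharmonic functions on $\Omega$.

\section{A formula for reduced functions}

Let $(X,\W)$ be a balayage space in the sense of \cite{BH}. In particular, $X$ is
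locally compact with a countable base, and $\W$ is a convex cone of lower
semicontinuous functions $X\to[0,\infty]$. We fix a continuous function $u_0\in\W$
with $0<u_0<\infty$. For $f\colon X\to[0,\infty]$, $s\in\W$ and $A\subset X$, let
\[
   R_f:=\inf\{t\in\W\colon t\ge f\},\qquad
   R_s^A:=\inf\{t\in\W\colon t\ge s\text{ on }A\}.
\]
The reduced measure $\ve_x^A$ is determined by
\begin{equation}\label{red}
   \int s\,d\ve_x^A=R_s^A(x),\qquad s\in\W.
\end{equation}
It is supported by $\overline A$, and it is the Dirac measure $\ve_x$ if $x\in A$.

We shall use the capacitability of Borel sets: if $A$ is a Borel set and $s\in\W$, then
\begin{equation}\label{cap}
   R_s^A(x)=\sup\{R_s^K(x)\colon K\text{ compact},\ K\subset A\},\qquad x\in X.
\end{equation}
For continuous real potentials $s$, see \cite[VI.1.9]{BH}. Every $s\in\W$ is the
limit of an increasing sequence of such potentials, so the general case follows from
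(\ref{red}) by monotone convergence.

\begin{proposition}\label{key}
Let $f\colon X\to[0,\infty]$ be Borel measurable and let $x\in X$ with
$R_f(x)<\infty$. Then
\[
   R_f(x)=\sup\Bigl\{\int f\,d\ve_x^K\colon K\text{ compact},\ K\subset\{f>0\}\Bigr\}.
\]
\end{proposition}

\begin{proof}
Let $m$ be the supremum ($K=\emptyset$ is allowed). By (\ref{red}), $m\le s(x)$ for
every $s\in\W$ with $s\ge f$. Hence $m\le R_f(x)$.

Now let $0<\lambda<1$ and $s\in\W$, $s\ge f$. Then $A:=\{f>\lambda s\}$ is a Borel
subset of $\{f>0\}$. For every compact $K\subset A$, the measure $\ve_x^K$ is
supported by $K$, and so
\[
   \lambda R_s^K(x)=\int\lambda s\,d\ve_x^K\le\int f\,d\ve_x^K\le m.
\]
Thus $R_s^A(x)\le m/\lambda$, by (\ref{cap}).

If $t\in\W$ and $t\ge s$ on $A$, then $\lambda s+(1-\lambda)t\in\W$ majorizes $f$.
Indeed, on $A$ it is at least $s\ge f$, and outside $A$ it is at least
$\lambda s\ge f$. Taking the infimum over $t$ we get
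\[
   R_f(x)\le\lambda s(x)+(1-\lambda)R_s^A(x)\le\lambda s(x)+(1-\lambda)\,m/\lambda .
\]
Taking the infimum over $s$ we get $R_f(x)\le\lambda R_f(x)+(1-\lambda)m/\lambda$.
Since $R_f(x)$ is finite, this means $R_f(x)\le m/\lambda$. It remains to let
$\lambda\uparrow1$.
\end{proof}

\section{Application to Jensen measures}

Let $\U$ be the family of all relatively compact open sets in $X$, the empty set
included. For $V\in\U$ and $x\in X$, we write
\[
   \mu_x^V:=\ve_x^{X\setminus V},\qquad H_Vg(x):=\int g\,d\mu_x^V,
\]
so that $H_Vg=g$ outside $V$. In this section $(X,\W)$ is a harmonic space, as in
\cite[Section 3]{HN1}. Hence, for $x\in V$, the harmonic measure $\mu_x^V$ is
supported by $\partial V$.

For $U$ open, $\hyp(U)$ denotes the convex cone of \emph{hyperharmonic} functions on
$U$. These are the lower semicontinuous $v\colon U\to(-\infty,\infty]$ such that
$H_Vv\le v$ on $V$ whenever $V\in\U$, $\overline V\subset U$. Such a function is
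\emph{superharmonic} if each $H_Vv$ is real and continuous on $V$, and $h$ is
\emph{harmonic} if $\pm h$ are superharmonic. The positive functions in $\hyp(U)$
form the cone $\hyp^+(U)$, and $\hyp^+(X)=\W$. We write $\hat g$ for the greatest
lower semicontinuous minorant of a function $g$.

The following facts are standard.
\begin{itemize}
\item[(a)] If $U\in\U$ and $\psi$ is a locally bounded Borel function on $X$, then
$H_U\psi$ is harmonic on $U$, and $H_VH_U\psi=H_U\psi$ for every open $V\subset U$
(see \cite[Chapter III, VI.2.6, VI.9.4]{BH}).

\item[(b)] If $U\in\U$, then $(U,\hyp^+(U))$ is a harmonic space. We denote its
reduced functions and measures by ${}^U\!R_f$ and ${}^U\!\ve_x^A$. For $x\in U$ and
compact $K\subset U$, the measure ${}^U\!\ve_x^K$ is the restriction of
$\mu_x^{U\setminus K}$ to $U$ (see \cite[V.1.1, VI.2.9]{BH}).

\item[(c)] If $U$ is open and the infimum $r$ of a subset of $\hyp(U)$ is locally
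lower bounded, then $\hat r\in\hyp(U)$ and $\{\hat r<r\}$ is a semipolar subset
of $X$ (see \cite[Section 6.3, in particular Theorem 6.3.2]{CC}).

\item[(d)] Countable unions of polar sets are polar. If $P$ is polar and $x\in X$,
then some $u\in\W$ is infinite on $P\setminus\{x\}$ and finite at $x$
(see \cite[Section VI.5]{BH}).
\end{itemize}

Subtracting a solution of the Dirichlet problem, we obtain a local version of
Proposition \ref{key} for functions of either sign.

\begin{lemma}\label{local}
Let $\psi$ be a locally bounded Borel function on $X$ and $x\in U\in\U$. Then
\[
   \inf\{v(x)\colon v\in\hyp(U),\ v\ge\psi\text{ on }U\}\le\sup_{V\in\U}H_V\psi(x).
\]
\end{lemma}

\begin{proof}
Let $h:=H_U\psi$ and $f:=(\psi-h)^+|_U$. There is $c>0$ with $|\psi|\le cu_0$ on
$\overline U$. Then $|h|\le cu_0$ on $U$, and hence ${}^U\!R_f\le2cu_0<\infty$.
If $s\in\hyp^+(U)$ and $s\ge f$, then $h+s$ is a hyperharmonic majorant of $\psi$
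on $U$. So the infimum in question is at most $h(x)+{}^U\!R_f(x)$.

Let $K$ be a compact subset of $\{f>0\}$. The function $\psi-h$ equals $f$ on $K$ and
vanishes outside $U$. Therefore, by (b) and (a),
\[
   h(x)+\int f\,d\,{}^U\!\ve_x^K=h(x)+H_{U\setminus K}(\psi-h)(x)=H_{U\setminus K}\psi(x).
\]
By Proposition \ref{key}, applied to the space $U$, the supremum of the left side
over all such $K$ is $h(x)+{}^U\!R_f(x)$.
\end{proof}

For $U$ open and $x\in U$, the set $\J_x(U)$ of \emph{Jensen measures} consists of the
positive Radon measures $\mu$ with compact support in $U$ such that
$\int v\,d\mu\le v(x)$ for all superharmonic $v$ on $U$. Let $\J'_x(X)$ be the union
of the sets $\J_x(U)$, $x\in U\in\U$. Given $V\in\U$, we have $\mu_x^V\in\J_x(U)$ as
soon as $\overline V\cup\{x\}\subset U$. Thus
\begin{equation}\label{incl}
   \{\mu_x^V\colon V\in\U\}\subset\J'_x(X)\subset\J_x(X).
\end{equation}
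If $v\in\hyp(X)$, then the functions $v\wedge nu_0$ are superharmonic, by (a), and
increase to~$v$. Hence
\begin{equation}\label{jensen}
   \int v\,d\mu\le v(x)\qquad\text{for all }v\in\hyp(X),\ \mu\in\J_x(X).
\end{equation}

Let $\B(X)$ be the set of numerical Borel functions on $X$. We write
$\vp\in\tilde\B(X)$ if $\vp_1\le\vp\le\vp_2$ for some $\vp_1,\vp_2\in\B(X)$ which
agree outside a polar set $P$. By (d) and~(\ref{jensen}), $P\setminus\{x\}$ is a null
set for every $\mu\in\J_x(X)$, so that $\vp$ is $\mu$-measurable. For locally lower
bounded $\vp\in\tilde\B(X)$ we may therefore define
\begin{align*}
   J_\vp(x)&:=\sup_{\mu\in\J_x(X)}\int\vp\,d\mu, &
   J'_\vp(x)&:=\sup_{\mu\in\J'_x(X)}\int\vp\,d\mu,\\
   M_\vp&:=\sup_{V\in\U}H_V\vp, &
   R_\vp&:=\inf\{v\in\hyp(X)\colon v\ge\vp\},
\end{align*}
and $\hat R_\vp:=\widehat{R_\vp}$. For $\vp\ge0$, this $R_\vp$ is the reduced
function of Section 2.

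We can now prove the theorem of Hansen and Netuka.

\begin{theorem}\label{main}
Suppose that every semipolar set in $X$ is polar {\rm(}axiom of polarity{\rm)}.
Then, for every locally lower bounded $\vp\in\tilde\B(X)$,
\[
   J_\vp=J'_\vp=M_\vp=R_\vp=\vp\vee\hat R_\vp .
\]
Consequently $J_\vp\in\tilde\B(X)$, and $J_\vp$ is Borel measurable whenever $\vp$ is.
\end{theorem}

\begin{proof}
Since $H_\emptyset\vp=\vp$, it follows from (\ref{incl}) and (\ref{jensen}) that
\begin{equation}\label{chain}
   \vp\le M_\vp\le J'_\vp\le J_\vp\le R_\vp .
\end{equation}
Let $\psi\in\B(X)$ be such that $\psi\le\vp$, with equality outside a polar set $P_0$.
Replacing $\psi$ by $\psi\vee\hat\vp$ we may assume that $\psi$ is locally lower
bounded. We choose $U_n\in\U$ with $U_n\uparrow X$ and define, on $U_n$,
\[
   r_n:=\inf\{v\in\hyp(U_n)\colon v\ge\psi\wedge n\text{ on }U_n\}.
\]
Clearly $r_n\le r_{n+1}$ on $U_n$ and, by Lemma \ref{local},
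\[
   \psi\wedge n\le r_n\le M_\vp\quad\text{on }U_n.
\]
By (c), the increasing limit $w:=\lim_n\hat r_n$ is hyperharmonic on every $U_n$,
hence on~$X$. By (c), (d) and the axiom of polarity, the set
$P:=P_0\cup\bigcup_n\{\hat r_n<r_n\}$ is polar. By construction,
\begin{equation}\label{w}
   w\le M_\vp\ \text{ on }X\qquad\text{and}\qquad w\ge\vp\ \text{ on }X\setminus P.
\end{equation}

We claim that $R_\vp\le\vp\vee w$. Let $x\in X$ with $a:=\vp(x)\vee w(x)<\infty$.
Let $c\ge0$ be given by $w(x)+cu_0(x)=a$, and let $u$ be as in (d). For every
$\delta>0$, the hyperharmonic function $w+cu_0+\delta u$ majorizes $\vp$ on
$X\setminus P$, on $P\setminus\{x\}$ and at $x$. So $R_\vp(x)\le a+\delta u(x)$,
and the claim follows as $\delta\to0$.

With (\ref{chain}) and (\ref{w}) we arrive at
\[
   R_\vp\le\vp\vee w\le M_\vp\le J'_\vp\le J_\vp\le R_\vp ,
\]
so all these functions coincide. Since $w$ is lower semicontinuous,
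$w\le\hat R_\vp\le R_\vp$, whence $R_\vp=\vp\vee\hat R_\vp$. The statements on
measurability follow, because $\hat R_\vp\in\B(X)$.
\end{proof}

The axiom of polarity holds in classical potential theory, and there
$v_\vp=-J_{-\vp}$. If subharmonic functions are allowed to be identically $-\infty$
on components, we thus recover the results of \cite{CR1} and \cite{HN1} with which
we began.

\begin{corollary}
Let $\vp$ be a Borel function, locally bounded above, on a Greenian open set in
$\mathbb R^d$. Then $v_\vp$ is the supremum of the subharmonic minorants of $\vp$,
and $v_\vp=\vp\wedge v$ for some subharmonic function $v$. In particular, $v_\vp$
is Borel measurable.
\end{corollary}

\begin{remarks}
1. In \cite{HN1} it is also assumed that every $U\in\U$ carries a strictly positive
harmonic function, a multiple of which is added to make $\vp$ positive. Subtracting
$H_U\psi$, as in Lemma \ref{local}, makes this assumption unnecessary.

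2. The capacitability of Borel sets is used in \cite{HN1} as well, in the proof of
Theorem 2.2. Any proof of Theorem \ref{main} has to use or reprove it, because
$J_\vp=R_\vp$ for $\vp=s1_A$ gives (\ref{cap}), by inner regularity of Jensen measures.

3. The axiom of polarity serves only to make the set $P$ in (\ref{w}) polar.
Proposition~\ref{key} and Lemma~\ref{local} do not depend on it. The formula in
Proposition~\ref{key} is known, even without the assumption $R_f(x)<\infty$: it
follows by combining the main results of \cite{HN2} and \cite{HN3}. What we
contribute is its direct proof.
\end{remarks}

\end{document}
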